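\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPb}{\overline{\mathbb{C}P}{}^2}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\Arf}{\operatorname{Arf}}

\title[Stabilizing numbers and the 11/8-conjecture]{Stabilizing numbers, topologically slice knots, and the 11/8-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda\in[2,3]$ be the optimal constant in the inequality $b^+\geq\lambda|\sigma|/16$ for smooth, closed, simply connected spin 4-manifolds. We prove that the largest stabilizing number of a knot with trivial Alexander polynomial that is H-slice in $\#_kK3$ is $(19+\lambda)k+o(k)$. The 11/8-conjecture is then shown to be equivalent to a lower bound on the stabilizing numbers of a fixed sequence of topologically slice knots, and to a formula for the split unions of a single knot. For every non-spin simply connected 4-manifold, the corresponding supremum is infinite. We also show that the stabilizing number of $T(p,q)$ is asymptotic to $c\,pq$, where $9/32\leq c\leq1/3$.
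\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper relates the stabilizing numbers of knots to the geography of smooth spin 4-manifolds. Konno, Miyazawa and Taniguchi \cite{KMT} proved a 10/8-type inequality for knots and used it to separate the smooth and topological stabilizing numbers. They also proposed surfaces bounded by knots as a route to Matsumoto's 11/8-conjecture \cite{Ma}. Their proposal asks for a suitable surface in each spin 4-manifold.

We show that no such search is needed. The conjecture is \emph{equivalent} to a statement about fixed knots in the standard connected sums of $S^2\times S^2$: any counterexample, whatever its smooth structure, would lower the stabilizing numbers of these knots. More precisely, the optimal constant in spin geography is determined by a growth rate of stabilizing numbers. We do not prove the 11/8-conjecture, and we do not improve Furuta's inequality \cite{Fu}.

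Throughout, a \emph{4-manifold} is smooth, closed, oriented and simply connected, and the 11/8-conjecture refers to this class. We write $S=S^2\times S^2$, $mX$ for the $m$-fold connected sum, $\overline X$ for the reverse orientation, and $X^\circ=X\setminus\operatorname{int}D^4$.

A link in $S^3=\partial X^\circ$ is \emph{H-slice in $X$} if its components bound disjoint, smooth, null-homologous disks in $X^\circ$. Its \emph{stabilizing number} $\sn$ is the least $n$ for which it is H-slice in $nS$. For a knot, this is finite exactly when the Arf invariant vanishes \cite{Ro,Sch,CN}. A knot with Alexander polynomial $\Delta_K=1$ is topologically slice \cite{FQ}, so its topological stabilizing number is zero.

\subsection{Stabilizing numbers and the 11/8-conjecture}
Set
\[
\lambda=\inf\{\,b^+(Y)/k \mid Y\text{ a spin 4-manifold with }\sigma(Y)=-16k<0\,\}.
\]
Furuta's theorem gives $\lambda\geq2$, the $K3$ surface gives $\lambda\leq3$, and the 11/8-conjecture says that $\lambda=3$. Hopkins--Lin--Shi--Xu \cite{HLSX}, and recently Liu--Qin \cite{LQ}, improved the additive constant in Furuta's inequality. These results do not narrow the interval $[2,3]$.

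For a 4-manifold $X$, define
\[
\SN(X)=\sup\{\,\sn(K)\mid \Delta_K=1\text{ and $K$ is H-slice in }X\,\}.
\]

\begin{theo}\label{main}
We have
\[
\lim_{k\to\infty}\frac{\SN(kK3)}{k}=19+\lambda .
\]
The limit is the same if the condition $\Delta_K=1$ is dropped.
\end{theo}

To decide whether $\lambda=3$, it is enough to consider knots constructed from the $K3$ surface alone.

\begin{theo}\label{equivalence}
There are knots $K_1,K_2,\ldots$ with $\Delta_{K_r}=1$ and $\sn(K_r)\leq66r$, and a further knot $J$, such that the following are equivalent:
\begin{itemize}
\item[(i)] The 11/8-conjecture holds.
\item[(ii)] $\sn(K_r)\geq66r-3$ for every $r$.
\item[(iii)] $\limsup_{r\to\infty}\sn(K_r)/r=66$.
\item[(iv)] For every $m$, the split union of $m$ copies of $J$ has stabilizing number $66m$.
\end{itemize}
\end{theo}

\begin{rem}
The lower bound on $\sn(K)$ in \cite{KMT} is $-\frac9{16}\sigma(K)-\kappa(K)$. If $K$ is H-slice in a spin 4-manifold $X$, then \cite[Theorem 1.3(v)]{KMT} shows that this quantity is at most $b^+(X)+\sigma(X)/8$. It is therefore at most $21k$ for knots that are H-slice in $kK3$, and for their mirrors. By Theorem~\ref{main}, any improvement of the coefficient $21$ for such knots would improve the slope 10/8.
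\end{rem}

\subsection{Applications to non-spin 4-manifolds}
Let $g_{X,0}(K)$ be the least genus of a smooth, connected, oriented, null-homologous surface in $X^\circ$ with boundary $K$.

\begin{theo}\label{nonspin}
Let $X_1,X_2$ be non-spin 4-manifolds and let $n$ be an integer. There is a knot $K$ with $\Delta_K=1$ that is H-slice in both $X_1$ and $X_2$ and satisfies
\[
g_{X,0}(K)\geq n-\tfrac98\,b_2(X)
\]
for every spin 4-manifold $X$. If $X_2=\CP$, then $K$ can be chosen so that a single null-homologous twist unknots it.
\end{theo}

\begin{cor}\label{dichotomy}
A 4-manifold $X$ is spin if and only if $\SN(X)<\infty$.
\end{cor}

Thus a topologically slice knot can be H-slice in both $\CP$ and $\CPb$ and still need arbitrarily many copies of $S^2\times S^2$. The case $X=mK3$ of Theorem~\ref{nonspin} also supplies the knots asked for in the Problem of \cite[Section 4]{KMT}. Examples for $m=3$ appear in \cite{IMT}.

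\subsection{Applications to torus knots}

\begin{theo}\label{torus}
There is a constant $c$ with $\frac9{32}\leq c\leq\frac13$ such that
\[
\lim_{p,q\to\infty}\frac{\sn(T(p,q))}{pq}=c,
\]
where the limit runs over torus knots with vanishing Arf invariant. For some absolute constant $C$, all these knots satisfy
\[
c\,pq-(p+q)\leq\sn(T(p,q))\leq\tfrac13pq+C(p+q).
\]
\end{theo}

We do not determine $c$. For comparison, the slice genus of $T(p,q)$ is asymptotic to $pq/2$ \cite{KrM}, and the topological stabilizing number is at most $(\frac7{27}+o(1))pq$ \cite{BBL,CN}. The three quantities therefore grow at three different rates.

\subsection{Relation to earlier work}
Our obstruction combines Furuta's theorem with the blow-down argument of Kervaire--Milnor \cite{KeM}. Related uses of the 10/8-inequality appear in \cite{DV,MMP} for knots and in \cite{Ta} for exotic $\mathbb R^4$'s. Aceto--Golla--Larson \cite{AGL} derived consequences of the 11/8-conjecture for embedding numbers of lens spaces.

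Two further steps are needed here. The first is an elementary consequence of Wall's theorems: one set of stabilizations serves for any number of connected summands. The second is Proposition~\ref{key}, a form of the Norman trick \cite{No} with dual spheres of odd square. It performs any number of band passes in a characteristic cobordism with $b_2=4$, at the price of one satellite operation.

The recursion behind Theorem~\ref{torus} is a smooth counterpart of McCoy's estimate for the topological slice genus \cite{Mc}. The bound $c\geq9/32$ comes from the inequality of Kato \cite{Ka} and \cite{KMT}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts about disks and stabilizations. Section~\ref{sec:pass} contains the main construction. Theorems~\ref{main}, \ref{equivalence} and~\ref{nonspin} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{torus} in Section~\ref{sec:torus}.

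\section{Characteristic disks and stabilizations}\label{sec:prelim}

\subsection{Classical results}
We use three theorems of Wall.
\begin{itemize}
\item[(W1)] If $X$ and $X'$ have isomorphic intersection forms, then $X\#hS\cong X'\#hS$ for all large $h$ \cite{W3}.
\item[(W2)] The automorphism group of a unimodular form with $b^\pm\geq2$ is transitive on primitive characteristic vectors of a given square \cite{W1}.
\item[(W3)] If $X$ is indefinite, every automorphism of the intersection form of $X\#S$ is induced by a diffeomorphism \cite{W2}.
\end{itemize}
We also use that $K3$ has a handle decomposition without 1- and 3-handles, and the diffeomorphisms (see \cite{GS})
\begin{equation}\label{dissolve}
K3\#\CP\cong4\CP\#19\CPb,\quad S\#\CP\cong2\CP\#\CPb,\quad K3\#\overline{K3}\cong22S .
\end{equation}
Replacing one summand at a time gives
\begin{equation}\label{reuse}
X\#Z\cong X'\#Z\quad\Longrightarrow\quad mX\#Z\cong mX'\#Z\ \text{ for all }m.
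\end{equation}

\subsection{Two bounds involving $\lambda$}

\begin{lem}\label{lower}
Suppose that $K$ bounds a disk in $N^\circ$ whose class $x$ is characteristic, with $x^2\geq1$. If $K$ is H-slice in a spin 4-manifold $X$, then
\[
b^-(X)+b^+(N)-1\geq\frac{\lambda}{16}\bigl(x^2-\sigma(N)+\sigma(X)\bigr).
\]
\end{lem}

\begin{proof}
The two disks form a characteristic sphere of square $x^2$ in $N\#\overline X$. Blow up $x^2-1$ of its points. This gives a characteristic sphere of square $1$, which we blow down. The resulting manifold $Y$ is simply connected with even form, so it is spin. It satisfies
\[
b^+(Y)=b^+(N)+b^-(X)-1,\qquad \sigma(Y)=\sigma(N)-\sigma(X)-x^2.
\]
The claim follows from the definition of $\lambda$ if $\sigma(Y)<0$, and is trivial otherwise.
\end{proof}

\begin{lem}\label{upper}
For every $\epsilon>0$ there is $C_\epsilon$ such that every link $L$ that is H-slice in $kK3$ satisfies $\sn(L)\leq(19+\lambda+\epsilon)k+C_\epsilon$.
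\end{lem}

\begin{proof}
Choose a spin $Y_0$ with $\sigma(Y_0)=-16k_0<0$ and $b^+(Y_0)=b_0\leq(\lambda+\epsilon)k_0$. The form of $k_0K3\#\overline{Y_0}$ is even, with signature zero and $b^+=19k_0+b_0$. By (W1) and \eqref{reuse}, there is an $h$ such that, for all $m$,
\[
mk_0K3\#m\overline{Y_0}\#hS\cong\bigl(m(19k_0+b_0)+h\bigr)S .
\]
For $m=\lceil k/k_0\rceil$, the link $L$ is H-slice in the left-hand side.
\end{proof}

\subsection{Trading genus for stabilizations}
The following is standard; compare \cite[Theorem 5.15]{CN}.

\begin{lem}\label{trade}
Let $X$ be spin and let $K$ bound a connected null-homologous surface of genus $g$ in $X^\circ$. Then $K$ bounds such a surface of genus at most one in $(X\#gS)^\circ$. If $\Arf(K)=0$, then $K$ is H-slice in $X\#gS$.
\end{lem}

\begin{proof}
Call the surface $F$. There is a map $\pi:X^\circ\setminus F\to S^1$ of degree one on meridians. We may assume that it is the angular coordinate of a normal framing near $F$. This framing induces a spin structure on $F$, with quadratic form $q$ on $H_1(F;\Z_2)$. A regular fiber of $\pi$ is a spin cobordism, relative to $K$, from $F$ to a Seifert surface. Hence $\Arf(q)=\Arf(K)$.

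Suppose that $g\geq2$, or that $g=1$ and $\Arf(K)=0$. Then some non-separating curve $\gamma\subset F$ has $q(\gamma)=0$. Frame $\gamma$ by its normal in $F$ and the framing of $F$. Replace its neighborhood $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$.

The spin structure extends because $q(\gamma)=0$, so the new ambient manifold is $X\#S$. The map $\pi$ extends over $D^2\times(S^2\setminus S^0)$, so the new surface is null-homologous. It has genus $g-1$, and we repeat.
\end{proof}

\subsection{Satellites}
A framed link is \emph{framed slice in $X$} if its components bound disjoint disks in $X^\circ$ that induce the given framings. These disks need not be null-homologous.

Let $V\subset S^3$ be an unknotted solid torus, and let $w(\gamma)$ denote the winding number of a curve $\gamma\subset V$. For a knot $C$ and an integer $r$, let $\varphi_{C,r}:V\to S^3$ be the orientation-preserving embedding onto a neighborhood of $C$ that sends the longitude to the $r$-framed longitude. Then
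\begin{equation}\label{linking}
\operatorname{lk}(\varphi_{C,r}\gamma,\varphi_{C,r}\gamma')=\operatorname{lk}(\gamma,\gamma')+r\,w(\gamma)w(\gamma').
\end{equation}

\begin{lem}\label{satellite}
For every non-spin $X$ there are a knot $C$ and an odd integer $r$ with the following property. If $L\subset V$ is a $0$-framed unlink in $S^3$, then $\varphi_{C,r}(L)$ is framed slice in $X$. Moreover, components of winding number zero bound null-homologous disks.
\end{lem}

\begin{proof}
Represent a class of odd square by an immersed disk in $X^\circ$, and push its double points off the boundary along disjoint arcs. This gives an embedded disk $D$ in the same class. Let $C=\partial D$ and let $r$ be the induced framing, which is odd.

The map $\varphi_{C,r}$ extends to an identification of $D^4$ with the neighborhood $D\times D^2$ of $D$. Take the images of the standard disks for $L$. The disk bounded by the image of a component $\gamma$ has class $w(\gamma)[D]$.
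\end{proof}

For $X=\CP$ we may take $C$ to be the unknot and $r=\pm1$. Then $\varphi_{C,r}$ is a single full twist.

\section{Band passes and characteristic concordances}\label{sec:pass}

\subsection{Seifert surfaces}
We write Seifert surfaces in disk--band form,
\[
F=D\cup\alpha_1\cup\beta_1\cup\dots\cup\alpha_g\cup\beta_g,
\]
with the feet of each pair adjacent and in the order $\alpha_i,\beta_i,\alpha_i,\beta_i$. The cores of the bands close up in $D$ to a geometric symplectic basis $a_i,b_i$, framed by $F$. Let $b(F)$ be the framed link $b_1\cup\dots\cup b_g$.

We use two standard facts.
\begin{itemize}
\item[(F1)] If $b(F)$ is framed slice in $X$, then $\partial F$ is H-slice in $X$. Indeed, surgery on $F$ along the disks uses each disk twice, with opposite orientations.
\item[(F2)] Any chosen bands can be moved to any other position with the same feet, provided the framings agree modulo $2$. This takes isotopies and passes of the chosen bands through bands \cite{Kau}. Indeed, their cores are homotopic in the complement of $D$, and a pass at a curl changes a framing by $2$.
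\end{itemize}

Call two knots \emph{neighbors} if they cobound an annulus in a twice-punctured 4-manifold $P$ with $b^+(P)=b^-(P)=2$, and the class of the annulus is characteristic of square zero. If one of them bounds a characteristic disk in $N^\circ$, then the other bounds a characteristic disk of the same square in $(N')^\circ$, where
\begin{equation}\label{neighbor}
b^+(N')=b^+(N)+2,\qquad\sigma(N')=\sigma(N).
\end{equation}

\subsection{The main construction}

\begin{prop}\label{key}
Let $F'$ be obtained from $F$ by isotopies and finitely many band passes. Then $F'$ lies in an unknotted solid torus $V$ with the following properties:
\begin{itemize}
\item[(i)] Every closed curve on $F'$ has winding number zero in $V$.
\item[(ii)] If every pass involves an $\alpha$-band, then $b(F')$ lies in a ball in $V$.
\item[(iii)] For every knot $C$ and every odd $r$, the knots $\partial F$ and $\varphi_{C,r}(\partial F')$ are neighbors.
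\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary link.}
Let $g_1,g_2$ be two small positive meridians of $\partial F$. Choose a disk $\Delta\subset S^3\setminus F$ that meets each $g_i$ once, positively, and put $e=\partial\Delta$. Let $f_i$ be a meridian of $g_i$, so small that its spanning disk misses $F\cup\Delta$. Give every component of
\[
\Lambda=f_1\cup g_1\cup f_2\cup g_2
\]
the framing $0$. Let $V$ be the exterior of $e$, and let $V_\Lambda$ be the result of surgery on $\Lambda\subset V$.

We carry out the moves from $F$ to $F'$ one at a time. The link $\Lambda$ and the disk $\Delta$ will move together by ambient isotopies. We maintain the following conditions, which hold at the start.
\begin{itemize}
\item[(a)] The $g_i$ bound disjoint disks $G_i$. Each meets the surface in one arc, which runs from $g_i$ to the boundary within a collar.
\item[(b)] The surface misses $f_1\cup f_2\cup e$, and all its curves have linking number zero with $e$.
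\item[(c)] In case (ii), the curves $b_i$ miss $\Delta$.
\end{itemize}
We also check that the isotopy class of the boundary knot in $V_\Lambda$ does not change. For an isotopy of the surface, we move everything by an ambient isotopy, and there is nothing to check.

\emph{Step 2: one band pass.}
Suppose that a band $B'$ is to pass through a band $B$, possibly itself. In case (ii), choose the names so that $B'$ is an $\alpha$-band. The pass replaces the core of $B'$ by its band sum with a $0$-framed meridian of the whole band $B$.

Shrink $g_i$ within $G_i$. Then slide $g_1$ and $g_2$ along the knot to the two ends of a cocore of $B$ near the crossing. These motions extend to ambient isotopies that preserve the surface and fix the $b_i$. We let them carry $f_1,f_2$ and $\Delta$ along.

Let $g_i'$ be a framing push-off of $g_i$, displaced very slightly in the direction of $B$. The curves $g_1'$ and $-g_2'$ meet $B$ in two points of opposite signs. Join these points by an arc $\delta$ in a cocore of $B$. By (a) and (b), the arc misses $\Lambda\cup e$. Form the band sum of $g_1'$ and $-g_2'$ along a narrow strip $\delta\times[-\eta,\eta]$ normal to $B$. The result is a meridian $h$ of $B$, disjoint from the surface and from $\Lambda\cup e$, with
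\[
\operatorname{lk}(h,e)=\operatorname{lk}(g_1,e)-\operatorname{lk}(g_2,e)=0.
\]

Perform the pass by letting a thin part of $B'$ run along $h$, with the connecting arc chosen to miss $\Lambda\cup e\cup G_1\cup G_2$. Conditions (a)--(c) persist.

In $V_\Lambda$, the curve $h$ bounds an embedded disk, made of the strip and a meridian disk from each of the two surgery tori of the $g_i$. This disk misses the knot and induces the framing $0$. The pass therefore changes the knot by an isotopy in $V_\Lambda$. The two edges of $B'$ are oppositely oriented, so the linking numbers of the knot with $\Lambda$ are unchanged as well.

After the last move, (b) and (c) give (i) and (ii).

\emph{Step 3: the cobordism.}
Use the accumulated ambient isotopy to identify the initial and final pairs $(V,\Lambda)$. Then $\partial F$ and $\partial F'$ both lie in $V\setminus\Lambda$ and are isotopic in $V_\Lambda$. Write $\varphi=\varphi_{C,r}$, and let $W$ be obtained from $S^3\times[0,1]$ by attaching 2-handles along $\varphi(\Lambda)$.

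Each $\varphi(f_i)$ is a small $0$-framed meridian of $\varphi(g_i)$ in the complement of $\varphi(\partial F)$. The two surgeries cancel by a slam-dunk in that complement. Moreover, $\partial F$ misses $\Delta$, so $\varphi(\partial F)$ has the knot type of $\partial F$. Thus the upper boundary of $W$ is $S^3$, and in it $\varphi(\partial F')$ has the knot type of $\partial F$. The annulus $\varphi(\partial F')\times[0,1]$ therefore joins the two knots in (iii).

The cobordism $W$ is simply connected. By \eqref{linking}, its intersection form is
\[
f_i\cdot f_j=0,\qquad f_i\cdot g_j=\delta_{ij},\qquad g_i\cdot g_j=r,
\]
so $b^+(W)=b^-(W)=2$. Up to an overall sign, the class of the annulus pairs to $0$ with each $f_i$ and to $1$ with each $g_i$. Hence it is $\pm(f_1+f_2)$. This class has square zero, and it is characteristic because $r$ is odd.
\end{proof}

\begin{cor}\label{normalize}
Suppose that $b(F)$ is framed slice in $X$ and that every $a_i$ has even framing. Let $X'$ be non-spin. Then $\partial F$ has a neighbor $K$ with $\Delta_K=1$ that is H-slice in both $X$ and $X'$. If $X'=\CP$, one null-homologous twist unknots $K$.
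\end{cor}

\begin{proof}
Replace each $\alpha_i$ by a short flat band passing over the foot of $\beta_i$ that lies between its feet. Call the result $F'$. The new curves $a_i$ bound disjoint compressing disks for $F'$, so $\partial F'$ is the unknot. By (F2), $F'$ is obtained from $F$ by passes of $\alpha$-bands.

Take $V$ from Proposition~\ref{key}, take $(C,r)$ from Lemma~\ref{satellite} for $X'$, and set $K=\varphi_{C,r}(\partial F')$. This is a neighbor of $\partial F$. It is H-slice in $X'$ by Lemma~\ref{satellite}.

By (i) and \eqref{linking}, the surfaces $F'$ and $\varphi_{C,r}(F')$ have the same Seifert form, so $\Delta_K=1$. By (ii), the framed link $b(\varphi_{C,r}(F'))$ is isotopic to $b(F')=b(F)$. So $K$ is H-slice in $X$ by (F1). For $X'=\CP$, we take $\varphi_{C,r}$ to be a single twist.
\end{proof}

\subsection{Cutting a sphere along a knot}

\begin{lem}\label{cut}
Let $N$ and $X$ have handle decompositions without 1- and 3-handles, with $X$ spin. Suppose that a class $x\in H_2(N)$ is represented by an embedded sphere $\Sigma\subset N\#\overline X$. Then there is a Seifert surface $F$ such that:
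\begin{itemize}
\item $\partial F$ bounds a disk of class $x$ in $N^\circ$;
\item $b(F)$ is framed slice in $X$;
\item every $a_i$ has even framing.
\end{itemize}
\end{lem}

\begin{proof}
View $N\#\overline X$ as $S^3\times[0,1]$ with 2-handles and a 4-handle attached at each end. By general position, $\Sigma$ misses the 4-handles and meets the 2-handles in parallel copies of their cores. Let $L$ be the boundary of these copies at the $X$ end.

Since $x\in H_2(N)$, each handle at that end contains equally many copies of the two orientations. Pair them by disjoint arcs in the cocore. This shows that $L$ bounds disjoint annuli whose framed cores form a link that is framed slice in $X$.

Put $\Sigma\cap(S^3\times[0,1])$ in normal form \cite{KSS}. Reading from $L$, a split unlink $U$ is born, disjoint bands are attached to $L\sqcup U$, and some components die. The union of $L\sqcup U$ and the bands is connected, because the rest of $\Sigma$ consists of disks.

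Choose bands that form a spanning tree for the components of $L\sqcup U$, and attach them first. The resulting cross-section is a knot. It divides $\Sigma$ into two disks, and the disk on the side of $N$ has class $x$.

We now construct $F$, as is done for ribbon knots in \cite{CD}. Let $Q$ be the disjoint union of the annuli and of disks bounded by $U$. We may assume that the chosen bands meet the interior of $Q$ in ribbon arcs that miss the cores of the annuli. If there are $p$ annuli, then $Q$ and these bands form an immersed surface of Euler characteristic $1-2p$. Oriented cut-and-paste along its $q$ ribbon arcs gives a Seifert surface $F$ of genus $p+q$.

Let the $b_i$ be the $p$ cores together with $q$ small circles in $Q$, one around each ribbon arc. Their complement in $F$ is connected: the two halves of a cut band remain joined inside the small circle, and the bands form a spanning tree. The small circles form a $0$-framed unlink that is split from the cores. So the link formed by the $b_i$ is framed slice in $X$. Its framings are even because $X$ is spin.

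Complete the $b_i$ to a geometric symplectic basis. A Dehn twist along $b_i$ changes the parity of the framing of $a_i$, so all the $a_i$ can be made even.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Knots from spin 4-manifolds}

\begin{prop}\label{construction}
Let $Y_0$ be spin, with $\sigma(Y_0)=-16k_0<0$ and $b^+(Y_0)=b_0$. There is an integer $h\geq1$ such that, for every $k\geq1$, some knot $K$ with $\Delta_K=1$ is H-slice in $kK3$ and satisfies
\[
\sn(K)\geq\lambda\Bigl(k+k_0\Bigl\lfloor\frac{19k}{b_0}\Bigr\rfloor\Bigr)-h-2 .
\]
For $Y_0=K3$ one can take $h=1$.
\end{prop}

\begin{proof}
Put $Z=\CP\#hS$. By (W1), we can choose $h\geq1$ so that
\begin{align*}
Y_0\#Z&\cong b_0\CP\#(b_0+16k_0)\CPb\#Z,\\
\overline{K3}\#Z&\cong19\CP\#3\CPb\#Z,\\
S\#Z&\cong\CP\#\CPb\#Z.
\end{align*}
For $Y_0=K3$, the value $h=1$ works by \eqref{dissolve}.

Write $19k=mb_0+p$ with $0\leq p<b_0$, and set
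\[
j=k+mk_0,\qquad Y=mY_0\#pS,\qquad N=16j\,\CPb\#Z .
\]
By \eqref{reuse},
\[
Y\#Z\;\cong\;19k\,\CP\#(19k+16mk_0)\CPb\#Z\;\cong\;N\#k\overline{K3}.
\]
On the left, a projective line in the summand $\CP$ of $Z$ is a characteristic sphere of square $1$.

On the right, let $x\in H_2(N)$ be the sum of the generators of $\CP$ and of the $16j$ copies of $\CPb$, plus the class $(2,4j)$ in one copy of $S$. Then $x^2=1-16j+16j=1$. Since $K3$ is spin, $x$ is characteristic in $N\#k\overline{K3}$. By (W2) and (W3), $x$ is also represented by a sphere.

Apply Lemma~\ref{cut} with $X=kK3$, and then Corollary~\ref{normalize} with $X'=\CP$. We obtain a knot $K$ with $\Delta_K=1$ that is H-slice in $kK3$. By \eqref{neighbor}, it bounds a characteristic disk of square $1$ in a manifold with $b^+=h+3$ and $\sigma=1-16j$. Lemma~\ref{lower} with $X=\sn(K)S$ gives $\sn(K)+h+2\geq\lambda j$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
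Lemma~\ref{upper} gives $\limsup\SN(kK3)/k\leq19+\lambda$, with or without the condition $\Delta_K=1$. For every $Y_0$, Proposition~\ref{construction} gives
\[
\liminf_{k\to\infty}\frac{\SN(kK3)}k\geq\lambda+19\,\frac{\lambda k_0}{b_0}.
\]
Letting $b_0/k_0$ tend to $\lambda$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{equivalence}}
Let $K_r$ be the knot of Proposition~\ref{construction} for $Y_0=K3$ and $k=3r$. It is H-slice in $3rK3$, and hence in $3r(K3\#\overline{K3})\cong66rS$. Therefore
\[
22\lambda r-3\leq\sn(K_r)\leq66r .
\]
So (i) implies (ii), and (ii) implies (iii). By Lemma~\ref{upper}, $\limsup\sn(K_r)/r\leq57+3\lambda$, so (iii) implies (i).

To construct $J$, put $N=\CP\#352\CPb$. By \eqref{dissolve} and \eqref{reuse},
\[
19K3\#\CP\cong58\CP\#361\CPb\cong N\#3\overline{K3}.
\]
The left-hand side contains a characteristic sphere of square $1$. The class $x=(19;3,1,\ldots,1)\in H_2(N)$ is characteristic, with $x^2=361-9-351=1$. By (W2) and (W3), it is represented by a sphere in $N\#3\overline{K3}$. Lemma~\ref{cut} and (F1) now give a knot $J$ that is H-slice in $3K3$ and bounds a disk of class $x$ in $N^\circ$.

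Let $L_m$ be the split union of $m$ copies of $J$, and let $s=\sn(L_m)$. The link $L_m$ is H-slice in $3mK3$, so $s\leq66m$.

Gluing disks gives $m$ disjoint spheres of square $1$ in $mN\#sS$, whose sum is characteristic. Blowing them down gives a spin 4-manifold with $b^+=s$ and $\sigma=-352m$. Hence $s\geq22\lambda m$, and (i) implies (iv). Finally, Lemma~\ref{upper} gives $\limsup\sn(L_m)/m\leq57+3\lambda$, so (iv) implies (i). \qed

\subsection{Proof of Theorem~\ref{nonspin}}
Let $d\equiv1\pmod8$. The knot $T(d,d+1)$ is obtained from the unknot by a full twist on $d$ parallel strands. So it, or its mirror, bounds a disk of degree $d$ in $(\CP)^\circ$. Call that knot $J_0$. Its Arf invariant is $(d^2-1)/8\equiv0\pmod2$ \cite{Ro}. Hence it has a Seifert surface $F_0$ on which all $a_i$ and $b_i$ have even framing.

By (F2), band passes turn $F_0$ into a standard surface $F'$, on which all these framings vanish and $b(F')$ is an unlink. Apply Proposition~\ref{key}, with $(C,r)$ given by Lemma~\ref{satellite} for $X_1$, and put $F_1=\varphi_{C,r}(F')$. Then $\partial F_1$ is a neighbor of $J_0$, and $b(F_1)$ is framed slice in $X_1$. By \eqref{linking}, the $a_i$ still have framing zero.

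Corollary~\ref{normalize} gives a neighbor $K$ of $\partial F_1$ with $\Delta_K=1$ that is H-slice in $X_1$ and $X_2$. It also gives the statement about a single twist.

By \eqref{neighbor}, $K$ bounds a characteristic disk of square $d^2$ in a manifold with $b^+=5$ and $\sigma=1$. Let $X$ be spin and put $g=g_{X,0}(K)$. By Lemma~\ref{trade}, $K$ is H-slice in $X\#gS$. Lemma~\ref{lower} and $\lambda\geq2$ give
\[
b^-(X)+g+4\geq\frac{d^2-1+\sigma(X)}8 .
\]
So $g\geq(d^2-1)/8-4-\frac98b_2(X)$. It remains to take $d$ large. \qed

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
The knot of Theorem~\ref{nonspin} has $\sn(K)\geq4n/9$, so $\SN$ is infinite for non-spin manifolds. If $X$ is spin, then $X\#\overline X\#hS\cong(b_2(X)+h)S$ for some $h$ by (W1). Hence $\SN(X)\leq b_2(X)+h$.
\end{proof}

\section{Stabilizing numbers of torus knots}\label{sec:torus}

\subsection{A cabling inequality}
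For an oriented link $L$, let $s(L)$ be the minimum of $n+b_1(F)/2$ over connected, oriented, null-homologous surfaces $F\subset(nS)^\circ$ with boundary $L$. It is invariant under mirroring. By Lemma~\ref{trade}, $s(K)=\sn(K)$ for a knot with $\Arf(K)=0$.

An oriented band move changes $s$ by at most $1/2$, and tubing gives $s(L\sqcup L')\leq s(L)+s(L')+1/2$. For $p$-braids $\beta$ and $\beta'$, there are $p$ band moves from the closure of $\beta\beta'$ to the split union of the two closures. Hence
\begin{equation}\label{subadditive}
s(\widehat{\beta\beta'})\leq s(\widehat\beta)+s(\widehat{\beta'})+p .
\end{equation}

\begin{lem}\label{cable}
Let $K_\beta$ be the satellite of a knot $K$ whose pattern is the closed $p$-braid $\beta$, taken with the Seifert framing. Then $s(K_\beta)\leq s(K)+s(\widehat\beta)+2p$.
\end{lem}

\begin{proof}
By Lemma~\ref{trade}, $K$ bounds a null-homologous surface of genus at most one in $(s(K)S)^\circ$. The Seifert framing extends over it. Tubing together $p$ parallel copies gives $s(K_{\mathrm{id}})\leq s(K)+(3p-1)/2$. Finally, $p$ band moves turn $K_\beta$ into $K_{\mathrm{id}}\sqcup\widehat\beta$.
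\end{proof}

\subsection{Proof of Theorem~\ref{torus}}
For all positive $p,q$, put $u(p,q)=s(T(p,q))$ and $t(m)=u(m,m)$. The function $u$ is symmetric, and $|u(p,q+1)-u(p,q)|\leq p/2$. In particular, $|t(m+1)-t(m)|\leq m+1$.

The link $T(pm,pm+p)$ consists of $p$ parallel copies of $T(m,m+1)$ with framing $m(m+1)$. So Lemma~\ref{cable} gives
\begin{equation}\label{recursion}
t(pm)\leq t(m)+u\bigl(p,pm(m+1)\bigr)+O(p^2m).
\end{equation}
Take $p=2$ and use $u(2,q)\leq q/2$. We obtain $t(m)\leq t(\lfloor m/2\rfloor)+m^2/4+O(m)$, and therefore
\begin{equation}\label{third}
t(m)\leq m^2/3+O(m).
\end{equation}
Define $c=\limsup t(m)/m^2$. Then $c\leq1/3$.

Now fix $p$ and $q$. By \eqref{subadditive}, $u(p,Q)\leq(Q/q)(u(p,q)+p)+O(1)$ as $Q\to\infty$. The bound on $|t(m+1)-t(m)|$ shows that $\limsup_m t(pm)/m^2=cp^2$. Dividing \eqref{recursion} by $m^2$ thus gives $cp^2\leq c+(p/q)(u(p,q)+p)$. Consequently
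\begin{equation}\label{below}
u(p,q)\geq c\,pq-cq/p-p\geq c\,pq-(p+q).
\end{equation}
The case $p=q$ shows that $t(m)/m^2$ converges to $c$.

For $q>p$, inequality \eqref{subadditive} gives $u(p,q)\leq u(p,q-p)+t(p)+p$. The Euclidean algorithm tiles a $p\times q$ rectangle by squares of sides $m_i$, with $\sum m_i^2=pq$ and $\sum m_i<p+q$. Hence
\[
u(p,q)\leq\sum_i\bigl(t(m_i)+m_i\bigr).
\]
With \eqref{third}, this is the upper bound in the theorem. For every $\epsilon>0$ we also have $t(m)\leq(c+\epsilon)m^2+C_\epsilon m$, so
\[
u(p,q)\leq(c+\epsilon)pq+(C_\epsilon+1)(p+q).
\]
Together with \eqref{below}, this proves that $u(p,q)/pq\to c$.

It remains to show that $c\geq9/32$. Let $\Sigma\subset W$ be a closed connected oriented surface such that $[\Sigma]$ is twice a characteristic class. Then \cite[Theorem 1.3(v)]{KMT}, applied with both knots trivial, states that
\[
-\frac{\sigma(W)}8+\frac9{32}[\Sigma]^2\leq b^+(W)+g(\Sigma).
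\]
Let $d\equiv2\pmod4$, and let $F\subset(nS)^\circ$ realize $t(d)$. Up to mirroring, $T(d,d)$ bounds $d$ disjoint disks in $(\CP)^\circ$, namely $d$ lines through the puncture. Capping off $F$ with them gives a surface of degree $d$ and genus at most $b_1(F)/2$ in $W=\CP\#nS$. The inequality yields $\frac9{32}d^2-\frac18\leq t(d)+1$. Letting $d\to\infty$ completes the proof. \qed

\end{document}
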